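\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\Nb}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\RUCB}{\mathrm{RUC}_{b}}

\title[Ambitability of non-Archimedean groups]{Ambitability and topological centres of non-Archimedean groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pachl asked whether every topological group is precompact or ambitable. We show that the answer is positive for all non-Archimedean groups, hence for the automorphism groups of all first-order structures, whatever their cardinality. This solves the topological centre problem for the convolution algebra and for the greatest ambit of those groups. The same holds for all subgroups of products of locally compact, Polish and non-Archimedean groups. For an arbitrary non-precompact group, we prove the restriction of ambitability to finite sets of any prescribed size.
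\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}

In \cite{La}, Lau proved that for a locally compact group $G$, the topological centre of the convolution algebra $\RUCB(G)^{*}$ consists of the finite Radon measures. Lau and Pym \cite{LP} then showed that the topological centre of the greatest ambit is $G$ itself. For a general topological group, a setting that goes back to Csisz\'ar \cite{Cs}, the expected answers are the space of uniform measures and the right completion of $G$. Ferri and Neufang \cite{FN} confirmed this for $\aleph_{0}$-bounded groups, using the factorization method of \cite{Nf}.

Pachl \cite{P1} extracted from that method a dynamical property, \emph{ambitability}, which implies both descriptions. It says that the translates of one uniformly continuous function approximate, on finite sets, all the members of a given bounded uniformly equicontinuous family. He asked whether every topological group is precompact or ambitable \cite[Question 1]{P1}, and proved that this is so for large classes of groups, including the locally $\aleph_{n}$-bounded ones for every $n\in\N$ (see also \cite{P2}). The method does not reach the groups in which the number of translates of a neighborhood needed to cover the group keeps increasing as the neighborhood shrinks. This already happens for automorphism groups as simple as $\prod_{n}\mathrm{Sym}(\omega_{n})$. Recently, Pachl \cite{P3} proved ambitability for one group of that kind, which is abelian, metrizable and non-Archimedean.

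The aim of this paper is to settle the question, and with it the two topological centre problems, for all non-Archimedean groups, and in fact for a considerably larger class. We do not settle it for all topological groups. In full generality, we obtain a weaker statement, in which the size of the finite sets is bounded in advance.

\subsection{Results}

All groups are Hausdorff and all functions are real-valued. For a topological group $G$ with identity $e$, let $\Nb$ be the set of symmetric open neighborhoods of $e$. For $U\in\Nb$, set
\[
\cov(U)=\min\{|A| : A\subset G,\ G=UA\},\qquad c(U)=\max(\cov(U),\aleph_{0}).
\]
The group $G$ is \emph{precompact} when $\cov(U)$ is finite for every $U\in\Nb$. It is \emph{non-Archimedean} when every $U\in \Nb$ contains an open subgroup. This is the case for the automorphism group of any first-order structure, with the topology of pointwise convergence.

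By a \emph{pseudometric} on $G$, we always mean a continuous right-invariant one. For such a $\Delta$, let $\Lip(\Delta)$ be the set of $1$-Lipschitz maps from $(G,\Delta)$ to $[0,1]$. Let $\RUCB(G)$ be the space of bounded functions $f$ on $G$ such that $\sup_{x}|f(ux)-f(x)|\to0$ as $u\to e$.

\begin{defn}
Let $1\leq k\leq\infty$ and $\e>0$. A function $f$ on $G$ is \emph{$(\Delta,k,\e)$-universal} when for every finite $F\subset G$ with $|F|\leq k$ and every $\varphi\in\Lip(\Delta)$, there is $g\in G$ such that
\[
\forall x\in F\quad |f(xg)-\varphi(x)|\leq\e .
\]
The group $G$ is \emph{$k$-ambitable} when for every pseudometric $\Delta$, there is $f\in\RUCB(G)$ which is $(\Delta,k,\e)$-universal for all $\e>0$.
\end{defn}

For $k=\infty$, this says that $\Lip(\Delta)$ lies in the pointwise closure of the set of right translates of $f$, which is Pachl's definition of an \emph{ambitable} group. Our main result is the following.

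\begin{thm}
\label{thm:NA}
Let $G$ be a non-Archimedean group. TFAE:
\begin{enumerate}
\item[i)] $G$ is not precompact.
\item[ii)] $G$ is ambitable.
\end{enumerate}
\end{thm}

It is an instance of a result that only refers to covering numbers.

\begin{defn}
A neighborhood $V\in\Nb$ is \emph{steady} when $\cov(V^{6})=\cov(V)$. The group $G$ has \emph{enough steady neighborhoods} when for every $U\in\Nb$ with $\cov(U)$ infinite, there is a steady $V\in\Nb$ with $\cov(V)\geq\cov(U)$.
\end{defn}

Note that $V$ is not required to be contained in $U$.

\begin{thm}
\label{thm:steady}
Let $G$ be a topological group with enough steady neighborhoods. TFAE:
\begin{enumerate}
\item[i)] $G$ is not precompact.
\item[ii)] $G$ is ambitable.
\end{enumerate}
\end{thm}

The hypothesis behaves well under products, which leads to a common extension of Theorem \ref{thm:NA} and of \cite[Theorem 4.6]{P1}. Recall that $G$ is \emph{locally $\aleph_{n}$-bounded} when there is $U_{0}\in\Nb$ which, for each $V\in\Nb$, is covered by at most $\aleph_{n}$ right translates of $V$. Locally compact groups and Polish groups are locally $\aleph_{0}$-bounded.

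\begin{thm}
\label{thm:products}
Let $(G_{j})_{j\in J}$ be a family of topological groups, each of which is non-Archimedean, or locally $\aleph_{n}$-bounded for some $n\in \N$ depending on $j$. Assume that some open subgroup of $G$ embeds in $\prod_{j}G_{j}$ as a topological group. Then $G$ is precompact or ambitable.
\end{thm}

We now turn to topological centres. The dual $\RUCB(G)^{*}$ carries the convolution
\[
(\mu\star\nu)(f)=\mu\bigl(x\mapsto\nu(y\mapsto f(xy))\bigr).
\]
The \emph{greatest ambit} $S(G)$ is the weak$^{*}$ closure of the set of point evaluations, and is a subsemigroup. The \emph{topological centre} of either semigroup is the set of its elements $\mu$ for which $\nu\mapsto\mu\star\nu$ is weak$^{*}$ continuous on that semigroup. A \emph{uniform measure} is an element of $\RUCB(G)^{*}$ whose restriction to every $\Lip(\Delta)$ is continuous for pointwise convergence. The two conclusions below hold for all precompact groups and for all ambitable groups \cite[Section 5, in particular Corollary 5.4]{P1}. We therefore obtain an answer to Questions 2 and 3 of \cite{P1} for the groups above.

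\begin{cor}
Let $G$ be non-Archimedean or, more generally, as in Theorem \ref{thm:steady} or Theorem \ref{thm:products}. Then:
\begin{enumerate}
\item[i)] The topological centre of $\RUCB(G)^{*}$ is the space of uniform measures.
\item[ii)] The topological centre of $S(G)$ is the completion of $G$ for its right uniformity.
\end{enumerate}
\end{cor}

Our last result requires no structural assumption on the group.

\begin{thm}
\label{thm:finite}
Every non-precompact topological group is $k$-ambitable for every finite $k$.
\end{thm}

For comparison, Glasner \cite{Gl} shows that in a non-precompact group, the translates of one function realize all finite sign patterns on one suitably chosen sequence. In Theorem \ref{thm:finite}, the size of the sets is bounded, but their position is arbitrary.

The difficulty in all these results is a matter of counting. The method of \cite{P1} moves finite sets far from each other, and then prescribes the values of $f$ on each of them separately. When covering numbers keep increasing, there are more finite sets to treat than there are places far from each other. We will instead correct $f$ infinitely many times. At each step, the finite sets are moved so little that the approximation already achieved survives, and they are separated at a much smaller scale, where more room is available. The use of successive corrections is modeled on \cite{P3}, where translations are chosen coherently along an explicit chain of discrete quotients of an abelian group. Here, there may be no such quotients, and a small right translation may displace some points a long way. The main task is to find enough translations that displace all the points of a given finite set by little.

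The plan is as follows. Section \ref{section:splitting} reduces $k$-ambitability to a combinatorial splitting property. Section \ref{section:moves} provides the required translations. Section \ref{section:steady} deals with steady neighborhoods and contains the proofs of Theorems \ref{thm:NA}, \ref{thm:steady} and \ref{thm:products}. Theorem \ref{thm:finite} is proved in Section \ref{section:finite}.

\section{Universal functions and separated families of thick sets}
\label{section:splitting}

The goal of this section is to replace functions by sets. For a pseudometric $\Delta$ and $r>0$, write $B_{\Delta}(r)=\{x\in G:\Delta(x,e)<r\}$. This is an element of $\Nb$, and $\Delta(x,y)<r$ iff $x\in B_{\Delta}(r)y$. Moreover, $B_{\Delta}(r)B_{\Delta}(s)\subset B_{\Delta}(r+s)$. We will freely use the standard fact that for $U\in\Nb$ and $r>0$, there is a pseudometric $\Delta$ with $B_{\Delta}(r)\subset U$.

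For $E\subset G$ finite and $U\in\Nb$, set
\[
M(E,U)=\{g\in G:\forall x\in E\ \ xg\in Ux\}.
\]

\begin{defn}
Let $0\leq k\leq\infty$.
\begin{enumerate}
\item A set $R\subset G$ is \emph{$(U,k)$-thick} when for every finite $E\subset G$ and every $F\subset E$ with $|F|\leq k$, there is $g\in M(E,U)$ such that $Fg\subset R$.
\item A family $(R_{i})_{i}$ of subsets of $G$ is \emph{$V$-separated} when $VR_{i}\cap R_{j}=\emptyset$ for all $i\neq j$. It is \emph{separated} when this holds for some $V\in\Nb$.
\item $G$ has the \emph{$k$-splitting property} when for every $U\in\Nb$, there is a separated family $(R_{i})_{i<c(U)}$ of $(U,k)$-thick sets.
\end{enumerate}
\end{defn}

The splitting property allows us to improve the accuracy of a universal function at a controlled cost in norm.

\begin{prop}
\label{prop:correct}
Let $1\leq k\leq\infty$ and assume that $G$ has the $k$-splitting property. Let $f:G\to[0,1]$ be a $(\Delta,k,\e)$-universal element of $\RUCB(G)$. Then there is a $(\Delta,k,\e/2)$-universal $f':G\to[0,1]$ in $\RUCB(G)$ with $\|f'-f\|_{\infty}\leq2\e$.
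\end{prop}

\begin{proof}
Set $\eta=\e/10$. Choose $U\in\Nb$ contained in $B_{\Delta}(\eta)$ such that $|f(ux)-f(x)|\leq\eta$ for all $u\in U$ and $x\in G$. Write $G=UA$ with $|A|=\cov(U)$. Let $(\psi_{i})_{i<c(U)}$ enumerate, possibly with repetitions, the functions of the form
\[
x\mapsto\min\Bigl(1,\ \min_{a\in K}\bigl(q_{a}+\Delta(x,a)\bigr)\Bigr),
\]
where $K\subset A$ is finite and non-empty, and the $q_{a}$ are non-negative rationals. These functions are in $\Lip(\Delta)$, and
\begin{equation}
\label{eq:dense}
\forall F\subset G\ \text{finite}\ \ \forall\varphi\in\Lip(\Delta)\ \ \exists i\ \ \forall x\in F\quad|\psi_{i}(x)-\varphi(x)|\leq3\eta .
\end{equation}
Indeed, take $K$ with $F\subset UK$, and $q_{a}\in[\varphi(a),\varphi(a)+\eta]$. The corresponding function is at least $\varphi$ everywhere. At a point $x\in Ua$ with $a\in K$, it is at most $\varphi(a)+2\eta\leq\varphi(x)+3\eta$.

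Let $(R_{i})_{i<c(U)}$ be a separated family of $(U,k)$-thick sets. They are non-empty since $k\geq 1$. Choose a pseudometric $\rho$ such that $\rho(R_{i},R_{j})\geq2$ for $i\neq j$. Set $\theta(t)=\max(-2\e,\min(t,2\e))$, and define
\[
h_{i}(x)=\max\bigl(0,1-\rho(x,R_{i})\bigr)\cdot\theta\bigl(\psi_{i}(x)-f(x)\bigr),\qquad f'=f+\sum_{i}h_{i}.
\]
At each point, at most one $h_{i}$ is non-zero. It follows that $\|f'-f\|_{\infty}\leq2\e$, and that $f'(x)$ lies between $f(x)$ and some $\psi_{i}(x)$, hence in $[0,1]$. For the same reason,
\[
\Bigl|\sum_{i}h_{i}(x)-\sum_{i}h_{i}(y)\Bigr|\leq2\sup_{i}|h_{i}(x)-h_{i}(y)|\leq2\bigl(2\e\rho(x,y)+\Delta(x,y)+|f(x)-f(y)|\bigr),
\]
so $f'\in\RUCB(G)$.

Now fix a finite $F$ with $|F|\leq k$, and $\varphi\in\Lip(\Delta)$. Find $g$ such that $|f(xg)-\varphi(x)|\leq\e$ on $F$. By right invariance, the map $y\mapsto\varphi(yg^{-1})$ is in $\Lip(\Delta)$. Applying \eqref{eq:dense} to it on $Fg$, find $i$ such that $|\psi_{i}(xg)-\varphi(x)|\leq3\eta$ on $F$. Finally, find $g'\in M(Fg,U)$ with $Fgg'\subset R_{i}$. For $x\in F$, we have $xgg'\in Uxg$, so
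\[
|\psi_{i}(xgg')-\varphi(x)|\leq4\eta\quad\text{and}\quad|f(xgg')-\varphi(x)|\leq\e+\eta .
\]
Thus $\psi_{i}$ and $f$ differ by at most $\e+5\eta\leq2\e$ at the point $xgg'$ of $R_{i}$. Therefore $f'(xgg')=\psi_{i}(xgg')$, and this is within $4\eta\leq\e/2$ of $\varphi(x)$.
\end{proof}

\begin{prop}
\label{prop:criterion}
Let $1\leq k\leq\infty$. If $G$ has the $k$-splitting property, then $G$ is $k$-ambitable.
\end{prop}

\begin{proof}
Fix $\Delta$. The function $f_{0}=0$ is $(\Delta,k,1)$-universal. Proposition \ref{prop:correct} yields $(\Delta,k,2^{-n})$-universal functions $f_{n}\in\RUCB(G)$ with $\|f_{n+1}-f_{n}\|_{\infty}\leq2^{1-n}$. Their uniform limit is in $\RUCB(G)$, and is $(\Delta,k,5\cdot2^{-n})$-universal for every $n$.
\end{proof}

\section{Moving finite sets by small amounts}
\label{section:moves}

In this section, we show that the sets $M(E,U)$ are large, uniformly in $E$, and that large sets contain translations that push a finite set away from a given small set. The first point is that only few sets have to be considered.

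\begin{prop}
\label{prop:W}
Let $U\in\Nb$. There are $U_{0}\in\Nb$ contained in $U$ and a family $\W\subset\Nb$ such that, with $\kappa=c(U_{0})$:
\begin{enumerate}
\item[i)] $|\W|\leq\kappa$, and $\cov(W)\leq\kappa$ for every $W\in\W$.
\item[ii)] For every finite $E\subset G$, there is $W\in\W$ such that $W^{2}\subset M(E,U)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\Delta$ with $B_{\Delta}(1)\subset U$. Set $U_{0}=B_{\Delta}(1/8)$ and write $G=U_{0}A$ with $|A|\leq\kappa$. For $D\subset A$ finite and non-empty, the formula
\[
\Delta_{D}(g,h)=\max_{a\in D}\Delta(ag,ah)
\]
defines a continuous right-invariant pseudometric. Let $W_{D}=B_{\Delta_{D}}(1/4)$, and let $\W$ be the family of all these sets. Clearly $|\W|\leq\kappa$.

To every $g\in G$, attach a map $s_{g}:D\to A$ such that $\Delta(ag,s_{g}(a))<1/8$ for all $a\in D$. If $s_{g}=s_{h}$, then $g\in W_{D}h$. There are at most $\kappa$ maps from $D$ to $A$, so $\cov(W_{D})\leq\kappa$.

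Given $E$, choose $D$ with $E\subset U_{0}D$. Let $g\in W_{D}^{2}$ and $x\in E$, and take $a\in D$ with $\Delta(x,a)<1/8$. Then
\[
\Delta(xg,x)\leq\Delta(xg,ag)+\Delta(ag,a)+\Delta(a,x)<\tfrac18+\tfrac12+\tfrac18<1,
\]
so $xg\in Ux$.
\end{proof}

The second point rests on a covering argument of B.~H.~Neumann \cite{Ne}, in the form given to it by Bouziad-Troallic \cite{BT} and by Pachl \cite[Lemma 3.2]{P1}. We include the argument.

\begin{prop}
\label{prop:escape}
Let $V,W\in\Nb$, let $K\subset G$ be finite, and let $P\subset G$. Assume that $\max(|P|,c(W))<\cov(V^{2})$. Then there is $t\in W$ such that $Kt\cap VP=\emptyset$.
\end{prop}

\begin{proof}
Set $\mu=\max(|P|,c(W))$ and assume that the conclusion fails, so that $W\subset K^{-1}VP$. Writing $G=WB$ with $|B|\leq\mu$, we get $G=K^{-1}VPB$. We can therefore choose a finite set $K_{0}$ of least size for which there is a subgroup $Q$ with $|Q|\leq\mu$ and $G=K_{0}^{-1}VQ$. Fix $x\in K_{0}$ and let $K_{1}=K_{0}\setminus\{x\}$.

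Since $\mu<\cov(V^{2})$, there is $z\notin V^{2}Q$. Then $x^{-1}Vz$ is disjoint from $x^{-1}VQ$, so it is contained in $K_{1}^{-1}VQ$. Hence $x^{-1}VQ\subset K_{1}^{-1}VQz^{-1}Q$. If $Q'$ is the subgroup generated by $Q$ and $z$, we obtain $G=K_{1}^{-1}VQ'$ with $|Q'|\leq\mu$. This contradicts the choice of $K_{0}$.
\end{proof}

These two facts will be used when the function $c$ has no maximum on $\Nb$. The other case is covered by the following consequence of \cite[Theorem 4.4]{P1}.

\begin{thm}[Pachl \cite{P1}]
\label{thm:Pachl}
Let $\kappa$ be an infinite cardinal. Assume that $\cov(U)\leq\kappa$ for every $U\in\Nb$, with equality for some $U$. Then $G$ is ambitable.
\end{thm}

In particular, a non-precompact group for which $c$ has a maximum is ambitable. We will also use that no precompact group is ambitable \cite[Theorem 2.2]{P1}.

\section{Steady neighborhoods and non-Archimedean groups}
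\label{section:steady}

In this section, we prove Theorem \ref{thm:steady} and deduce Theorems \ref{thm:NA} and \ref{thm:products} from it.

\subsection{From steady neighborhoods to the splitting property}

The recursion below is that of \cite[Lemma 4.1]{P1}, with the additional requirement that each translation be taken in a prescribed member of $\W$.

\begin{prop}
\label{prop:steady}
Assume that for every $U\in\Nb$, there is a steady $V\in\Nb$ with $\cov(V)>c(U)$. Then $G$ has the $\infty$-splitting property.
\end{prop}

\begin{proof}
Fix $U\in\Nb$, and let $\W$ and $\kappa=c(U_{0})\geq c(U)$ be given by Proposition \ref{prop:W}. Choose $V\in\Nb$ such that
\[
\lambda:=\cov(V)=\cov(V^{6})>\kappa,
\]
and write $G=VA$ with $|A|=\lambda$. Let $(W_{\alpha},K_{\alpha},i_{\alpha})_{\alpha<\lambda}$ enumerate the triples formed by a member of $\W$, a finite subset of $A$, and an ordinal below $\kappa$.

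By recursion on $\alpha<\lambda$, choose $t_{\alpha}\in W_{\alpha}$ such that
\[
K_{\alpha}t_{\alpha}\cap V^{3}P_{\alpha}=\emptyset,\qquad\text{where }P_{\alpha}=\bigcup_{\beta<\alpha}K_{\beta}t_{\beta}.
\]
This is possible by Proposition \ref{prop:escape} applied to $V^{3}$, because $|P_{\alpha}|\leq\max(|\alpha|,\aleph_{0})<\lambda$ and $c(W_{\alpha})\leq\kappa<\lambda$. For $i<\kappa$, set
\[
R_{i}=\bigcup\{VK_{\alpha}t_{\alpha}:i_{\alpha}=i\}.
\]

If $VR_{i}$ met $R_{j}$ for some $i\neq j$, then $V^{3}K_{\alpha}t_{\alpha}$ would meet $K_{\beta}t_{\beta}$ for some $\alpha\neq\beta$. As $V^{3}$ is symmetric, the construction excludes this. So $(R_{i})_{i<\kappa}$ is $V$-separated.

Let now $E\subset G$ be finite and $i<\kappa$. There is $\alpha$ such that $W_{\alpha}^{2}\subset M(E,U)$, $E\subset VK_{\alpha}$ and $i_{\alpha}=i$. Then $t_{\alpha}\in M(E,U)$ and $Et_{\alpha}\subset R_{i}$. Hence $R_{i}$ is $(U,\infty)$-thick.
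\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steady}]
Only $i)\Rightarrow ii)$ needs a proof. If $c$ has a maximum, apply Theorem \ref{thm:Pachl}. Otherwise, for every $U\in\Nb$ there is $U'\in\Nb$ with $\cov(U')>c(U)$, and hence a steady $V$ with $\cov(V)>c(U)$. Apply Propositions \ref{prop:steady} and \ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NA}]
Every $U\in\Nb$ contains an open subgroup $V$. Then $\cov(V)\geq\cov(U)$, and $V$ is steady because $V^{6}=V$. So $G$ has enough steady neighborhoods, and Theorem \ref{thm:steady} applies.
\end{proof}

\subsection{Subgroups of products}

To obtain Theorem \ref{thm:products}, we record some permanence properties.

\begin{prop}
\label{prop:permanence}
The group $G$ has enough steady neighborhoods in each of the following cases:
\begin{enumerate}
\item[i)] $G$ is a subgroup of a locally $\aleph_{n}$-bounded group, for some $n\in\N$.
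\item[ii)] The topology of $G$ is the initial topology for a family of surjective homomorphisms $\pi_{j}:G\to H_{j}$, where every $H_{j}$ has enough steady neighborhoods.
\item[iii)] $G$ has an open subgroup $H$ with enough steady neighborhoods.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $U\in\Nb$ with $\cov(U)$ infinite.

$i)$ If $V$ is a symmetric neighborhood of $e$ in the ambient group and $b\in Va\cap G$, then $Va\cap G\subset(V^{2}\cap G)b$. It follows that $G$ is itself locally $\aleph_{n}$-bounded, as witnessed by some $U_{0}\in\Nb$. Then $c(V)\leq\max(\aleph_{n},c(U_{0}))$ for every $V\in\Nb$. So either $c(U_{0})$ is the largest value of $c$, or $c$ takes its values in $\{\aleph_{0},\dots,\aleph_{n}\}$. In both cases, $c$ has a maximum $\kappa$. Since $\cov(U)$ is infinite, $\kappa=\cov(U')$ for some $U'\in\Nb$. Any $V\in\Nb$ with $V^{6}\subset U'$ satisfies $\cov(V)=\cov(V^{6})=\kappa\geq\cov(U)$.

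$ii)$ There are a finite set $J_{0}$ of indices and symmetric open neighborhoods $U_{j}$ of the identity in $H_{j}$ such that $\bigcap_{j\in J_{0}}\pi_{j}^{-1}(U_{j}^{2})\subset U$. If for every $j\in J_{0}$ the points $\pi_{j}(x)$ and $\pi_{j}(y)$ lie in a common right translate of $U_{j}$, then $x\in Uy$. Hence $\cov(U)\leq\prod_{j\in J_{0}}\cov(U_{j})$, and so $\cov(U)\leq\cov(U_{j})$ for some $j\in J_{0}$. Let $V_{j}$ be steady in $H_{j}$ with $\cov(V_{j})\geq\cov(U_{j})$, and set $V=\pi_{j}^{-1}(V_{j})$. As $\pi_{j}$ is onto, taking preimages preserves covering numbers, and $V^{6}=\pi_{j}^{-1}(V_{j}^{6})$. So $V$ is steady and $\cov(V)\geq\cov(U)$.

$iii)$ Shrinking $U$, we may assume that $U\subset H$. For $V\in\Nb$ contained in $H$, we have $\cov(V)=[G:H]\cdot\cov_{H}(V)$, where $\cov_{H}$ is computed in $H$. If $\cov(U)=[G:H]$, take $V=H$. Otherwise, $\cov(U)=\cov_{H}(U)$. Take then $V$ steady in $H$ with $\cov_{H}(V)\geq\cov_{H}(U)$. By the formula above, $V$ is steady in $G$ and $\cov(V)\geq\cov(U)$.
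\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:products}]
Let $H$ be the given open subgroup, and let $H_{j}$ be its projection to $G_{j}$. Subgroups of non-Archimedean groups are non-Archimedean. So every $H_{j}$ has enough steady neighborhoods, by the proof of Theorem \ref{thm:NA} or by Proposition \ref{prop:permanence} $i)$. By items $ii)$ and $iii)$, so do $H$ and $G$. Apply Theorem \ref{thm:steady}.
\end{proof}

\section{Arbitrary groups and finite sets of bounded size}
\label{section:finite}

The purpose of this section is to prove Theorem \ref{thm:finite}. Without steady neighborhoods, the recursion of Proposition \ref{prop:steady} may run out of room before all the triples have been treated. We will therefore place the points of a finite set one at a time.

\subsection{Placing one point}

We work inside a subgroup $L$ whose cardinality is too small to exhaust the available room. Any single point can be brought into $L$ by a small move. Each of the other points is then either close to $L$, in which case it can be controlled from within $L$, or far from $L$, in which case it stays so under translations by $L$.

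\begin{prop}
\label{prop:onepoint}
Assume that $c$ has no maximum, and let $U\in\Nb$. There are a pseudometric $\rho$ and sets $(H_{i})_{i<c(U)}$ such that:
\begin{enumerate}
\item[i)] $\rho(H_{i},H_{j})\geq2$ for all $i\neq j$.
\item[ii)] For every finite $E\subset G$, every $y\in E$ and every $i$, there is $g\in M(E,U)$ such that $yg\in H_{i}$, and $\rho(Eg,H_{j})\geq1$ for all $j\neq i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\W$ and $\kappa=c(U_{0})\geq c(U)$ be given by Proposition \ref{prop:W}. Since $c$ has no maximum, there is a pseudometric $\rho$ with $\cov(B_{\rho}(4))>\kappa$. Setting $V=B_{\rho}(2)$, we have $\cov(V^{2})>\kappa$.

For $W\in\W$, write $G=WB_{W}$ with $|B_{W}|\leq\kappa$. Let $L_{0}$ be the subgroup generated by all the sets $B_{W}$. Then $|L_{0}|\leq\kappa$ and, taking inverses, $G=L_{0}W$ for every $W\in\W$.

We construct subgroups $L_{0}\subset L_{1}\subset\cdots$ of size at most $\kappa$. At stage $n$, well-order the triples $(W,K,i)$ that have not been treated yet, where $W\in\W$, $K\subset L_{n}$ is finite and non-empty, and $i<c(U)$. For each of them in turn, choose $t(W,K,i)\in W$ so that the set $K\,t(W,K,i)$ is at $\rho$-distance at least $2$ from all the sets of this form chosen before, at this stage or at an earlier one. Those sets contain at most $\kappa$ points altogether, so Proposition \ref{prop:escape} makes the choice possible. Let $L_{n+1}$ be generated by $L_{n}$ and the elements chosen at stage $n$.

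Set $L=\bigcup_{n}L_{n}$, and let $H_{i}$ be the union of the sets $K\,t(W,K,i)$ over all $W$ and $K$. Then $H_{i}\subset L$, and $i)$ holds.

For $ii)$, fix $E$, $y$ and $i$. Choose $W\in\W$ with $W^{2}\subset M(E,U)$. Since $G=L_{0}W$ and $W$ is symmetric, there is $w\in W$ with $yw\in L$. For each $x\in E$ such that $\rho(xw,L)<1$, pick $a_{x}\in L$ with $\rho(xw,a_{x})<1$. Let $K$ consist of $yw$ and of the points $a_{x}$, and set
\[
t=t(W,K,i)\in W\cap L,\qquad g=wt .
\]
Then $g\in M(E,U)$ and $yg\in Kt\subset H_{i}$.

Let $x\in E$ and $j\neq i$. If $\rho(xw,L)<1$, then $xg$ is at distance less than $1$ from the point $a_{x}t$ of $H_{i}$, so $\rho(xg,H_{j})\geq1$ by $i)$. Otherwise,
\[
\rho(xg,H_{j})\geq\rho(xwt,L)=\rho(xw,Lt^{-1})=\rho(xw,L)\geq1 .\qedhere
\]
\end{proof}

\subsection{Placing finitely many points}

\begin{prop}
\label{prop:kpoints}
Assume that $c$ has no maximum. Then $G$ has the $k$-splitting property for every finite $k$.
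\end{prop}

\begin{proof}
We argue by induction on $k$. For $k=0$, take all the $R_{i}$ empty. Assume the result for $k$, and fix $U\in\Nb$. All the indices below range over $c(U)$.

Choose $U_{1}\in\Nb$ with $U_{1}^{2}\subset U$. As $c(U_{1})\geq c(U)$, there are $V\in\Nb$ and a $V$-separated family $(R_{i})_{i}$ of $(U_{1},k)$-thick sets. Choose $U_{2}\in\Nb$ with $U_{2}\subset U_{1}$ and $U_{2}^{3}\subset V$. Apply Proposition \ref{prop:onepoint} to $U_{2}$ to obtain $\rho$ and $(H_{i})_{i}$, discarding the superfluous indices. Set
\[
R_{i}'=H_{i}\cup\{x\in U_{2}R_{i}:\forall j\neq i\ \ \rho(x,H_{j})\geq1\}.
\]

This family is $(U_{2}\cap B_{\rho}(1))$-separated. Indeed, let $x\in R_{i}'$ and $x'\in R_{j}'$ with $i\neq j$. If $x\in H_{i}$ or $x'\in H_{j}$, then $\rho(x,x')\geq1$. Otherwise, $x\in U_{2}R_{i}$ and $x'\in U_{2}R_{j}$, so $x'\notin U_{2}x$ because $U_{2}^{3}R_{i}\cap R_{j}=\emptyset$.

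It remains to check that $R_{i}'$ is $(U,k+1)$-thick. Let $E$ be finite, and let $F=F_{0}\cup\{y\}\subset E$ with $|F_{0}|\leq k$. Find $g_{1}\in M(E,U_{1})$ such that $F_{0}g_{1}\subset R_{i}$. Then find $g_{2}\in M(Eg_{1},U_{2})$ such that $yg_{1}g_{2}\in H_{i}$ and $\rho(Eg_{1}g_{2},H_{j})\geq1$ for all $j\neq i$. Set $g=g_{1}g_{2}$. For $x\in E$, we have $xg\in U_{2}U_{1}x\subset Ux$, so $g\in M(E,U)$. Moreover, $F_{0}g\subset U_{2}R_{i}$. Together with the two properties of $g_{2}$, this gives $Fg\subset R_{i}'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
If $c$ has a maximum, $G$ is ambitable by Theorem \ref{thm:Pachl}. Otherwise, apply Propositions \ref{prop:kpoints} and \ref{prop:criterion}.
\end{proof}

\subsection{Remarks}

In Proposition \ref{prop:kpoints}, the neighborhood that separates the sets $R_{i}$ shrinks at each step of the induction. This is why the argument does not reach $k=\infty$, and Pachl's question is left open here for general groups, even for $\aleph_{\omega}$-bounded ones. By Proposition \ref{prop:criterion} and Theorem \ref{thm:Pachl}, a positive answer would follow from the $\infty$-splitting property for all groups in which $c$ has no maximum.

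On the other hand, Theorem \ref{thm:steady} restricts the shape of a counterexample. Such a group would have a neighborhood $U$, with $\cov(U)$ infinite, such that $\cov(V^{6})<\cov(V)$ for every $V\in\Nb$ with $\cov(V)\geq\cov(U)$. This applies in particular to every $V\in\Nb$ contained in $U$, and it forces all open subgroups to have index less than $\cov(U)$.

\end{document}
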